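# The exact threshold for shotgun assembly from noisy reads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motahari, Ramchandran, Tse and Ma gave a sufficient condition under which noisy reads of an i.i.d. genome are as good as noiseless reads. For every i.i.d. source and every memoryless read channel, we determine the exact trade-off between read length and coverage, both for assembly with a vanishing error rate and for exact recovery. This gives a necessary and sufficient condition for noise to be harmless. It shows that their 19% threshold is optimal for symmetric noise, while their general condition can be far from optimal. For uniform genomes with invertible additive noise, we also find the exact polynomial number of reads needed beyond the threshold.

## 1. Model and previous results

Logarithms are natural, $d$ is Hamming distance, and "whp" means with probability tending to 1.

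The genome $s=(s_t)_{t\in\mathbb Z_G}$ is circular. Its letters are i.i.d. with a law $Q$ of full support on an alphabet $\mathcal A$ of size $q\ge2$. Its *windows* are the words $s[t]=(s_t,\dots,s_{t+L-1})$. Each of $N$ reads $y_i$ is produced independently, by choosing a uniform *start* $t_i$ and passing $s[t_i]$ through a memoryless channel $\pi$ with finite output alphabet. The algorithm knows $G,Q,\pi$ and sees only the reads. We assume that the rows $\pi(\cdot|a)$ are distinct, since otherwise two letters could never be told apart. Throughout,
$$\frac{\ln G}{L}\to R\in(0,\infty).$$
The Lander–Waterman number of reads needed to cover the genome is then $N_{\rm cov}\sim RG$. We consider two goals.

- **Exact recovery:** the output equals $s$ up to rotation.
- **Assembly:** for some $\tau_G\to0$, a rotation $\hat s\in\mathcal A^{G}$ of the output satisfies $d(\hat s[t],s[t])\le\tau_GL$ for every $t$.

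A goal is *possible* if some algorithm attains it whp. It is *impossible* if every algorithm's success probability tends to 0. Our impossibility results for assembly hold even for the weaker goal $d(\hat s,s)=o(G)$.

Let $I$ be the mutual information of $\pi$ with input $Q$, and put
$$H_2=-\ln\sum_aQ(a)^2,\qquad I_{\rm read}=\min_aD\big(\pi(\cdot|a)\,\|\,Q\pi\big).$$

**Previous results.** Let $N/G\to\lambda$. For noiseless reads, Motahari, Bresler and Tse [1] showed that the threshold is $R=\min\{\lambda,H_2/2\}$.

Motahari, Ramchandran, Tse and Ma [2] treated noisy reads in the same range of $R$. Their main theorem produces cleaned reads that have vanishing error rate and cover the genome, provided that
$$I_{\rm read}>H_2/2.\tag{1}$$
(The condition is printed there as $I_{\rm read}>H_2$. Their proof and their 19% example use the weaker hypothesis (1), so we compare with (1).) Assembly in our sense implies their conclusion: take the windows of $\hat s$ as the cleaned reads.

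To my knowledge, (1) is still the best condition for this model, and no matching converse was known. Later work treats genomes with long repeats [3], adversarial errors [4, 5], and overlap detection for one pair of reads [6]. For the related problem of learning Gaussian mixtures with independent random centres, Romanov, Bendory and Ordentlich [7] showed that the sample complexity is linear below channel capacity and superlinear above it.

## 2. New results

For a law $P$ on $\mathcal A$, write $H(P)$ for its entropy and $D(P)=D(P\|Q)$. With the convention $0^0=0$, define
$$j_u(a)=-\sum_{y:\,\pi(y|a)>0}\pi(y|a)\ln\sum_{a'}Q(a')\Big(\frac{\pi(y|a')}{\pi(y|a)}\Big)^{u},\qquad J(P)=\max_{0\le u\le1}\sum_aP(a)j_u(a),$$
$$\kappa=1-\max_{a\ne a'}\ \min_{0\le u\le1}\sum_y\pi(y|a)^u\pi(y|a')^{1-u}>0 .$$
Next, let
$$\Phi_\lambda(P)=\min\Big\{2\beta D(P_1)+\gamma\big(D(P_2)+\lambda\big)+\theta\big(D(P_3)+\tfrac12H(P_3)\big)\Big\},\tag{2}$$
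where the minimum is over convex combinations $P=\beta P_1+\gamma P_2+\theta P_3$ of laws on $\mathcal A$. Let $\Psi_\lambda(P)$ be the same minimum with $\theta=0$. Finally, set
$$\Gamma(\lambda)=\inf_P\max\{J(P),\Phi_\lambda(P)\},\qquad C(\lambda)=\min\{\lambda,\ H_2/2,\ \Gamma(\lambda)\},$$
$$C_{\rm ex}(\lambda)=\min\Big\{C(\lambda),\ \kappa\lambda,\ \inf_P\max\{J(P),\Psi_{\kappa\lambda}(P)\}\Big\}.$$

**Theorem 1.** Let $N/G\to\lambda\in(0,\infty)$.

(a) Assembly is possible if $R<C(\lambda)$ and impossible if $R>C(\lambda)$.

(b) Exact recovery is possible if $R<C_{\rm ex}(\lambda)$ and impossible if $R>C_{\rm ex}(\lambda)$.

Informally, reads from a window of type $P$ are useful when $J(P)>R$. Otherwise they are hidden among reads from the rest of the genome. The function $\Phi_\lambda$ is the cost, per copy, of a repeat that no useful read bridges. Its three terms pay for atypical flanks, a stretch without reads, and the repeat itself.

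**Corollary 2.** Noisy reads are as good as noiseless reads for assembly, meaning that $C(\lambda)=\min\{\lambda,H_2/2\}$ for all $\lambda$, if and only if
$$\Gamma(H_2/2)\ge H_2/2.\tag{3}$$

*Proof.* Necessity is the case $\lambda=H_2/2$. Sufficiency holds because $\Gamma$ is nondecreasing and $\Gamma(c\lambda)\ge c\,\Gamma(\lambda)$ for $c\le1$. ∎

We have $j_1(a)=D(\pi(\cdot|a)\|Q\pi)$, and Jensen's inequality gives $J(Q)=I$. Hence $I_{\rm read}\le\Gamma(\lambda)\le I$, so (1) implies (3).

In the following examples $Q$ is uniform on four bases, so $H_2/2=\ln2\approx0.693$.

1. **Symmetric errors of rate $\delta<3/4$.** Here $J\equiv I$, so $C(\lambda)=\min\{\lambda,\ln2,I\}$. The threshold $\delta\approx18.9\%$ of [2] is therefore optimal. Above it, $N_{\rm cov}$ reads still suffice to first order if $R<I$. For $R<\min\{I,\ln2\}$, the threshold for exact recovery is $N\sim N_{\rm cov}/(\sqrt{1-\delta}-\sqrt{\delta/3})^2$.

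2. **Condition (1) is not necessary.** Let one base be misread with probability $\delta$, uniformly as one of the other three, and let the other three be read correctly. Condition (1) becomes $\delta\ln(1+3/\delta)<\ln2$, which fails for $\delta\ge0.283$. But each output has at most two possible inputs, so $J\ge\min_aj_0(a)\ge\ln2$. Thus (3) holds for **every** $\delta\le1$.

3. **The condition $I>H_2/2$ is not sufficient.** Let one base be read correctly, and let the other three be confused symmetrically among themselves at rate $1/4$. Then $I\approx0.835$. For $P$ uniform on these three bases, $J(P)\approx0.651$ and $\Phi_\lambda(P)\le2D(P)\approx0.575$. So (3) fails.

Our second theorem covers the noise levels at which no constant multiple of $N_{\rm cov}$ suffices.

**Theorem 3.** Let $\mathcal A$ be an abelian group, $Q$ uniform, and $\pi(y|a)=\nu(y-a)$. Assume that $\hat\nu(\chi)=\sum_z\nu(z)\chi(z)\neq0$ for every character $\chi$, and that $I<R<\frac12\ln q$. Define
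$$\Lambda(u)=\ln\sum_z\nu(z)\big(q\nu(z)\big)^u,\qquad \Xi(u)=\ln\sum_\chi|\hat\nu(\chi)|^{2u},$$
$$E(R)=\sup_{0<u\le1}\max\Big\{uR-\Lambda(u),\ \frac{R-\Xi(u)}u\Big\}\in(0,\infty).$$
Let $N=Ge^{(\alpha+o(1))L}$.

(a) If $\alpha>E(R)$, exact recovery is possible in time polynomial in $G$.

(b) If $\alpha<E(R)$, then for every algorithm, whp every rotation of its output agrees with $s$ in at most a fraction $1/q+o(1)$ of the positions.

Thus $G^{1+E(R)/R+o(1)}$ reads are necessary and sufficient. For example, with four bases, 30% symmetric errors and $R$ just below $\ln 2$, the exponent is about $1.06$.

Theorem 1 is information-theoretic, and we do not claim that its algorithm is efficient. Neither theorem treats equality at the threshold.

**Borrowed ideas.** The interleaved-repeat exchange is due to Ukkonen [8], and unbridged repeats are central in [9]. The function $J$ has the form of the generalized mutual information from mismatched decoding. The constant $\kappa$ is a Poisson Chernoff exponent, as in [10]. The first bound in Section 5.1 adapts the soft-covering bound of [11]. We also use the standard fact that a posterior sample has the same joint law with the data as the truth.

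## 3. Proof of Theorem 1: achievability

**Conventions.** Reads can be discarded, and $C$ and $C_{\rm ex}$ are continuous in $\lambda$. So in both directions of Theorem 1 we may assume that the numbers of reads at the different starts are independent $\mathrm{Poisson}(\lambda)$ variables.

We write poly for a factor $L^{O(1)}$, and extend $Q$ and $\pi$ to words as products. Let $V_\tau$ be the size of a Hamming ball of radius $\tau L$ in $\mathcal A^L$, multiplied by $(\min_aQ(a))^{-\tau L}$. Its exponential rate in $L$ tends to 0 with $\tau$. Since the rows of $\pi$ are distinct, the Bhattacharyya bound gives $\rho\in(0,1)$ such that
$$\Pr_{y\sim\pi(\cdot|x)}\big[\pi(y|x')\ge\pi(y|x)\big]\le\rho^{d(x,x')}.\tag{4}$$

An *arc* is a set of $L$ consecutive starts. We fix a partition of $\mathbb Z_G$ into *blocks* of between $L$ and $2L$ consecutive starts. The windows and reads of pairwise non-adjacent blocks are mutually independent.

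**The algorithm.** A *configuration* is a triple $(s,(t_i),(y_i))$. Given the reads, draw $(s',(t_i'))$ from the posterior distribution and output $s'$. The configuration $(s',(t'_i),(y_i))$ has the same law as the true one. We list properties that a configuration has whp, and then show that any two such configurations with the same reads agree.

### 3.1 Visible windows and strong reads

Write $C=C(\lambda)$ for part (a), and $C=C_{\rm ex}(\lambda)$ for part (b). Fix $\varepsilon>0$ with $R+3\varepsilon<C$. A window of type $P$ is *visible* if $J(P)\ge R+3\varepsilon$. By the definition of $\Gamma$, an invisible window has $\Phi_\lambda(P)\ge C$.

A pair $(x,y)$ with $\pi(y|x)>0$ is *strong* if
$$\psi(x,y):=\sum_{x'\in\mathcal A^L}Q(x')\min\Big\{1,\frac{\pi(y|x')}{\pi(y|x)}\Big\}\le e^{-(R+\varepsilon)L}.$$
If $(x,y)$ is strong and $\pi(y|x')\ge\pi(y|x)$, then $(x',y)$ is strong. Read $i$ is called strong if $(s[t_i],y_i)$ is. Since $\min\{1,r\}\le r^u$ for $u\in[0,1]$, Hoeffding's inequality gives the following, uniformly in the window:
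$$\text{a read from a window with }J\ge R+2\varepsilon\text{ is strong with probability }1-e^{-\Omega(L)}.\tag{5}$$

For an interval $\mathcal I=[p,p+\ell)$ with $0\le\ell\le L$, let $v(\mathcal I)$ be the number of visible windows with start in $[p+\ell-L,p]$. These windows all contain $\mathcal I$.

**Lemma 4.** For $w\in\mathcal A^\ell$, put $\zeta(w)=Q(w)\,\mathbb E[e^{-\lambda v(\mathcal I)}\mid s_{\mathcal I}=w]$. Then
$$\sum_w\zeta(w)^2\le{\rm poly}\cdot e^{-2CL}.$$

*Proof.* Let $w$ have type $P_3$, so that $Q(w)=e^{-\ell(D(P_3)+H(P_3))}$. There are at most $e^{\ell H(P_3)}$ words of this type. It therefore suffices to prove
$$\zeta(w)\le{\rm poly}\cdot e^{-CL-\ell H(P_3)/2}.\tag{6}$$

The event that all the windows in question are visible contributes at most $Q(w)e^{-\lambda(L-\ell)}$. This satisfies (6), because $\lambda\ge C$ and $D(P_3)+H(P_3)/2\ge H_2/2\ge C$.

Otherwise, let the first and last invisible windows start at $t$ and $t+b$, and put $g=L-\ell-b$. Then $v(\mathcal I)\ge g$. The two windows share $\mathcal I$ and $g$ further letters, of type $P_2$ say. Each has $b$ remaining letters, of types $P_1$ and $P_1'$ respectively. A given choice of $t,b,P_1,P_1',P_2$ contributes at most
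$$Q(w)\exp\{-bD(P_1)-bD(P_1')-g(D(P_2)+\lambda)\}.$$
Since the first window is invisible, (2) gives
$$2bD(P_1)+g(D(P_2)+\lambda)+\ell\big(D(P_3)+\tfrac12H(P_3)\big)\ge CL.$$
The last window gives the same inequality with $P_1'$. Averaging the two and summing over the polynomially many choices proves (6). ∎

### 3.2 Regular configurations

The following definitions use constants $\eta,\tau>0$ and $M,M_0\in\mathbb N$.

- An interval $[p,p+\ell)$, $0\le\ell\le L$, is *weak* if fewer than $M$ strong reads start in $[p+\ell-L+\eta L,\ p-\eta L]$. This range may be empty.
- Read $i$ is *stolen* by a word $z\in\mathcal A^{2L}$ if $z$ has a subword $x$ of $L$ consecutive letters such that $(x,y_i)$ is strong, $\pi(y_i|x)\ge\pi(y_i|s[t_i])$, and $d(x,s[t_i])>\tau L$.
- Read $i$ is *ambiguous*, with *witness* $t\ne t_i$, if some $x$ with $d(x,s[t])\le2\tau L$ satisfies $\pi(y_i|x)\ge\pi(y_i|s[t_i])$.

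A configuration is *regular* if it has these three properties.

**(R1)** No interval of length 0 is weak. Two weak intervals of equal length at different positions differ in more than $\eta L$ letters.

**(R2)** Every $z\in\mathcal A^{2L}$ steals at most $M_0$ reads.

**(R3)** At most $M_0$ strong ambiguous reads start in any arc.

By (R1) with $\ell=0$, every arc contains the starts of at least $M$ strong reads. By (R1) with $\ell=L$, the windows are *separated*: $d(s[t],s[t'])>\eta L$ for $t\neq t'$.

**Lemma 5.** Choose $\eta$ small enough, with $1/\eta$ an integer, and then any small enough $\tau\le\eta/3$. There is $M_0$ such that, for every fixed $M$, the configuration is regular whp.

*Proof of (R1).* Given $s$, the number of strong reads starting in any given set is Poisson. By (5),
$$\Pr[\mathcal I\text{ is weak}\mid s]\le{\rm poly}\cdot e^{2\lambda\eta L}e^{-\lambda v(\mathcal I)}.$$
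By Lemma 4, the expected number of weak intervals of length 0 is at most ${\rm poly}\cdot Ge^{2\lambda\eta L-CL}$.

Intervals whose positions are more than $2L$ apart are independent, and
$$\sum_{d(w,w')\le\eta L}\zeta(w)\zeta(w')\le V_\eta\sum_w\zeta(w)^2.$$
So the expected number of such pairs violating (R1) is at most ${\rm poly}\cdot G^2V_\eta e^{4\lambda\eta L-2CL}$.

Now consider a pair $\mathcal I,\ \mathcal I+r$ with $1\le r\le2L$. Fix the letters outside $\mathcal I$ and identify $\mathcal A$ with $\mathbb Z_q$. The differences $(s_i-s_{i+r})_{i\in\mathcal I}$ determine $w=s_{\mathcal I}$, from right to left. Hence at most $V_\eta$ words $w$ give $d(s_{\mathcal I},s_{\mathcal I+r})\le\eta L$. Moreover, $Q(w)e^{-\lambda v(\mathcal I)}$ depends on $w$ only through its type. Summing over types and averaging over the outside letters gives
$$\mathbb E\big[e^{-\lambda v(\mathcal I)};\ d(s_{\mathcal I},s_{\mathcal I+r})\le\eta L\big]\le{\rm poly}\cdot V_\eta\max_w\zeta(w).$$
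These pairs therefore contribute at most ${\rm poly}\cdot GV_\eta e^{2\lambda\eta L-CL}$. Since $R<C$, all three bounds tend to 0 for small $\eta$.

*Proof of (R2).* Fix $z$. Averaging over $s$, a read with a given start is stolen with probability at most
$$\sum_{x\text{ in }z}\ \sum_{y:\,(x,y)\text{ strong}}\pi(y|x)\psi(x,y)\le(L+1)e^{-(R+\varepsilon)L}.$$
Any $3k$ blocks include $k$ pairwise non-adjacent ones. So the probability that at least $3k$ blocks contain stolen reads is at most
$$\big({\rm poly}\cdot Ge^{-(R+\varepsilon)L}\big)^k\le e^{-k\varepsilon L/2}.$$
Given $s$, the number of stolen reads in one block is Poisson, with mean at most ${\rm poly}\cdot\rho^{\tau L}$ by (4). So some block contains $k$ of them with probability at most $G({\rm poly}\cdot\rho^{\tau L})^k$. For a large constant $k$, both bounds are $o(q^{-2L})$. A union bound over $z$ proves (R2) for $M_0\ge3k^2$.

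*Proof of (R3).* Fix a block and condition on its windows and reads. Except with probability $e^{-\Omega(L^2)}$, it has at most $L^2$ reads. If read $i$ is strong, the set $\{x:\pi(y_i|x)\ge\pi(y_i|s[t_i])\}$ has $Q$-measure at most $e^{-(R+\varepsilon)L}$. Its $2\tau L$-neighbourhood has measure at most $V_{2\tau}e^{-(R+\varepsilon)L}$.

Take $\tau$ so small that $V_{2\tau}\le e^{\varepsilon L/2}$, and argue as for (R2) with the blocks not adjacent to the fixed one. Except with probability $e^{-k\varepsilon L/3}$, all witnesses for the strong reads of the fixed block lie in at most $3k+3$ blocks.

Next, condition instead on a genome with separated windows. By (4), the number of reads in one given block with a witness in a second given block (possibly the same) is Poisson with mean at most ${\rm poly}\cdot V_{2\tau}\rho^{(\eta-2\tau)L}$. This is $e^{-\Omega(L)}$ for small $\tau$. For a large constant $k$, whp the number is below $k$ for all pairs of blocks. An arc meets at most two blocks, so (R3) holds whp for $M_0\ge2k(3k+3)$. ∎

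### 3.3 Two regular configurations agree

The next lemma is deterministic.

**Lemma 6.** Let $M>3M_0(2+2/\eta)$. Suppose that $(s,(t_i),(y_i))$ and $(s',(t'_i),(y_i))$ are both regular. Then, after a rotation of $s'$, we have $d(s[t],s'[t])\le2\tau L$ for all $t$.

*Proof.* *Match* a start $t$ of $s$ with a start $t'$ of $s'$ if $d(s[t],s'[t'])\le\tau L$. By separation, this is a partial bijection.

A *link* is a pair $t,t+h$ of consecutive matched starts on either circle. Its length is $h$, and its *interior* consists of the starts strictly between its ends. A link is *heavy* if at least $M$ strong reads of its configuration start in its interior, and *light* otherwise. Light links have $h\le L$. If nothing is matched, treat each whole circle as the interior of a heavy link and skip Step 1.

Two links on different circles are *neighbours* if their left ends are matched to each other, or their right ends are. Each link has at most two neighbours. A link is *shared* if one neighbour corresponds to it at both ends and has the same length. Neighbours of unshared links are unshared.

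If $p,p+h$ are matched to $t,t+h$ and $h\le L$, then the two end windows cover all those in between. Hence
$$d(s[p+i],s'[t+i])\le2\tau L\qquad(0\le i\le h).\tag{7}$$

**Step 1. A light unshared link of length $h$ has a neighbour that is heavy or has length at most $h-\eta L$.**

By symmetry, let the link be $t,t+h$ in $s'$, with its ends matched to $p,p^*$ in $s$.

Suppose that $p^*=p+h$. By (7), separation and $3\tau\le\eta$, a start $p+i$ with $0<i<h$ could be matched only to $t+i$, which is unmatched. The link would then be shared. Hence $p^*\ne p+h$.

The intervals of length $L-h$ in $s$ at positions $p+h$ and $p^*$ are both within distance $\tau L$ of $s'_{[t+h,t+L)}$. By (R1), one of them is not weak. So at least $M$ strong reads start in $[p+\eta L,\ p+h-\eta L]$, or at least $M$ start in $[p^*-h+\eta L,\ p^*-\eta L]$. In the first case the link beginning at $p$ is heavy or has length at most $h-\eta L$. In the second case the same holds for the link ending at $p^*$.

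**Step 2. Few arcs cover the disagreement.**

By iterating Step 1, every unshared link is within $1/\eta$ neighbour steps of a heavy link. Call a link *suspect* if it is within $1/\eta$ steps of a heavy link. A link that is not suspect is light and shared, and its neighbour is light.

Let $n$ be the number of strong reads starting in interiors of heavy links, added over the two configurations. There are at most $n/M$ heavy links. Every arc carries at least $M$ strong reads, so at most $2n/M$ arcs cover their interiors. There are at most $2n/(\eta M)$ light suspect links, and each needs one arc. Thus the interiors of all suspect links are covered by $U$ arcs, where
$$U\le(2+2/\eta)\,n/M.$$
To each of these arcs attach the word of length $2L$ that begins at its first start.

**Step 3. We have $n\le3M_0U$.**

Take one of the $n$ reads, say one counted in the first configuration. Put $x=s[t_i]$ and $x'=s'[t'_i]$. Since $t_i$ is unmatched, $d(x,x')>\tau L$. There are three cases.

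1. $\pi(y_i|x)\ge\pi(y_i|x')$. In the second configuration, the read is stolen by the word of an arc containing $t_i$.
2. $\pi(y_i|x')>\pi(y_i|x)$, and $t_i'$ lies in one of the $U$ arcs. Then $(x',y_i)$ is strong. In the first configuration, the read is stolen by the word of that arc.
3. $\pi(y_i|x')>\pi(y_i|x)$, and $t'_i$ lies in none of the arcs. Then $t_i'$ is matched or is interior to a non-suspect link. By (7), $x'$ is within $2\tau L$ of a window $s[t]$, where $t$ is matched or is interior to a light link. In particular $t\ne t_i$. So in the first configuration the read is strong and ambiguous, and it starts in one of the arcs.

By (R2) and (R3), each case accounts for at most $M_0U$ of the $n$ reads.

Steps 2 and 3 and the choice of $M$ force $n=0$. So all links are light and shared. The matching is therefore a single rotation, and (7) finishes the proof. ∎

The algorithm does not depend on $\tau$, and $\tau$ can be arbitrarily small. This proves achievability in Theorem 1(a).

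### 3.4 Exact recovery

Now $C=C_{\rm ex}(\lambda)$. For each position $p$, split the starts $[p-L+1,p]$ into $O(\sqrt L)$ runs of length $O(\sqrt L)$, in the same way for all $p$. A union $T$ of runs is *admissible* if it contains every visible start in this range. After increasing $M_0$, two more properties hold whp.

**(R4)** In every arc, at most $M_0$ reads from windows with $J\ge R+2\varepsilon$ fail to be strong.

**(R5)** Take any $p$, any admissible $T$ and any letter $a\ne s_p$. Delete at most $3M_0$ of the reads starting in $T$. The symbols that the remaining reads from $T$ show at $p$ have strictly larger likelihood under $s_p$ than under $a$.

Property (R4) follows from (5), since the number in question is Poisson with exponentially small mean.

For (R5), condition on $s$. Without deletions, the Chernoff bound for a Poisson sample bounds the failure probability by $e^{-\kappa\lambda|T|}$. By the Mecke formula for Poisson processes, allowing $k$ deletions multiplies this bound by at most $(\lambda|T|)^k$. There are $e^{o(L)}$ choices of $T$, and each has $|T|\ge v([p,p))-1$. Finally, repeat the proof of (6) with $\ell=0$, with $\kappa\lambda$ in place of $\lambda$, and with $\Psi$ in place of $\Phi$. This gives
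$$\mathbb E\,e^{-\kappa\lambda v([p,p))}\le{\rm poly}\cdot e^{-CL}.$$
A union bound over $p$ proves (R5).

Align the two configurations by Lemma 6, and suppose that $s_p\ne s'_p$. Let $T$ be the union of the runs containing a start that is visible in $s$ or in $s'$. It is admissible for both. Since $J$ is continuous, for small $\tau$ all windows starting in $T$ have $J\ge R+2\varepsilon$ in both genomes.

Consider a strong read with $t_i\in T$ and $t_i'\ne t_i$. If $\pi(y_i|s'[t'_i])\ge\pi(y_i|s[t_i])$, it is ambiguous, with witness $t_i'$. Otherwise it is stolen in the second configuration by $s_{[p-L+1,p+L]}$, because $d(s[t_i],s'[t_i'])>(\eta-2\tau)L\ge\tau L$.

By (R2)–(R4), all but $3M_0$ of the reads with $t_i\in T$ therefore have $t'_i=t_i$. The same holds with the configurations exchanged. Apply (R5) in both configurations to the reads with $t_i=t'_i\in T$. Their symbols at $p$ strictly favour $s_p$ over $s_p'$, and also $s'_p$ over $s_p$. This contradiction proves achievability in Theorem 1(b).

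## 4. Proof of Theorem 1: converse

### 4.1 Hidden reads

Fix $\lfloor G/(3L)\rfloor$ disjoint windows in the second half of the genome. Given $s$, their reads form a Poisson process $\Pi$ with intensity $\lambda B(y)$, where $B(y)=\sum_t\pi(y|s[t])$ is summed over these windows.

**Lemma 7.** Let $J(P)<R$, and let $x$ be a fixed word of type $P+o(1)$. Add to $\Pi$ an independent read of $x$. The resulting change in total variation, averaged over $s$, is $o(1/L)$, uniformly in $x$.

*Proof.* Let $F=P\pi$ be the output law. For a reverse channel $W(a|y)$ supported on $\{\pi(y|a)>0\}$, put
$$K(W)=\sum_yF(y)D(W(\cdot|y)),\qquad\Delta(W)=\mathbb E_{P\times\pi}\ln\pi-\mathbb E_{F\times W}\ln\pi .$$
The Gibbs variational formula gives $\sum_aP(a)j_u(a)=\min_W[K(W)+u\Delta(W)]$. By the minimax theorem, some $W$ satisfies $K+\max\{\Delta,0\}=J(P)<R$.

Let $y\sim\pi(\cdot|x)$. Except with probability $e^{-\Omega(L^{1/3})}$, the pair $(x,y)$ has joint type $P\times\pi+o(1)$. Fix such a $y$. With probability at least $e^{-KL-o(L)}$, a $Q$-random word $x'$ has $\pi(y|x')>0$ and joint type $F\times W+o(1)$ with $y$. In that case $\pi(y|x')=e^{-\Delta L+o(L)}\pi(y|x)$.

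Since $K<R$, at least $e^{(R-K-o(1))L}$ of our independent windows are of this kind, except with doubly exponentially small probability. So, with $\varepsilon=(R-J(P))/2$, the set $S=\{y:B(y)\ge e^{\varepsilon L}\pi(y|x)>0\}$ satisfies $\mathbb E\,\pi(S^c|x)=o(1/L)$.

On the event that the added read lies in $S$, the law of the enlarged process has density
$$\sum_{y\in\Pi\cap S}\frac{\pi(y|x)}{\lambda B(y)}$$
with respect to the law of $\Pi$. This density has mean $\pi(S|x)$ and variance at most $e^{-\varepsilon L}/\lambda$. The total variation distance is therefore at most $\pi(S^c|x)+(e^{-\varepsilon L}/\lambda)^{1/2}$. ∎

By the triangle inequality, deleting $O(L)$ such reads from the first half changes an algorithm's success probability by $o(1)$. Here the reads must be selected without looking at their contents or at the second half.

### 4.2 Assembly

Let $R>C(\lambda)$. Then there is a combination $P=\beta P_1+\gamma P_2+\theta P_3$ whose cost in (2) is below $R$, and for which $J(P)<R$ or $\beta=0$:

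- If $R>\Gamma(\lambda)$, this is the definition of $\Gamma$.
- If $R>\lambda$, take $\gamma=1$ and $P_2=Q$.
- If $R>H_2/2$, take $\theta=1$ and $P_3\propto Q^2$.

Choose integers with $b+g+\ell=L$ and $(b,g,\ell)/L\to(\beta,\gamma,\theta)$, taking $b=0$ if $\beta=0$.

Fix $k$. Divide the first half of the genome into $k$ equal zones, and each zone into cells of length $2L$ with local coordinates $[-L,L)$, ignoring remainders. Mark each position in the first half with the number of reads that start there. A cell is *bad* if the following hold.

- Its *core* $[0,\ell)$ and the interval $[\ell,\ell+g)$ have prescribed types, obtained by rounding $P_3$ and $P_2$ respectively.
- In each of $[-b,0)$ and $[L-b,L)$, every prefix of length $r$ has letter counts within $L^{2/3}$ of $rP_1$.
- No read starts in $[-b-g,-b)$.

Call a read *bridging* if it starts in $(\ell-L,0)$. In a bad cell, every bridging read starts in $[-b,0)$ and comes from a window of type $P+o(1)$.

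By the method of types, a cell is bad with probability at least
$$\exp\{-L[2\beta D(P_1)+\gamma(D(P_2)+\lambda)+\theta D(P_3)]-o(L)\}.$$
So whp each zone has at least $e^{(\theta H(P_3)/2+\Omega(1))L}$ bad cells. Their cores are independent and uniform on a set of size $e^{\theta H(P_3)L+o(L)}$. By the birthday bound, whp each zone contains two disjoint pairs of bad cells with equal cores within each pair. In each zone, choose such a pair of pairs uniformly at random.

Let $c_1<c_2<c_3<c_4$ be the origins of the chosen cells. Call the zone *active* if the pairs are $\{c_1,c_3\}$ and $\{c_2,c_4\}$, and all three gaps $c_{i+1}-c_i$ are at least $G/(200k)$. The cells are exchangeable, so this has probability $\frac13(0.97)^4-o(1)>\frac14$. Different zones are independent.

In an active zone, exchange the segments $[c_1,c_2)$ and $[c_3,c_4)$ together with their marks. This operation has two properties.

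1. *It is a measure-preserving involution on the marked genome together with the choices.* The marked letters are i.i.d. The unchosen cells move intact. The halves of the chosen cells are recombined, and the new cells are bad because badness constrains the two halves separately. The multiset of cores of bad cells is unchanged, and hence so is the number of available choices.
2. *It preserves the conditional law of the multiset of all reads other than the bridging reads of chosen cells.* Any other window that crosses a cut ends inside a core, and that core is replaced by an identical one.

Delete the bridging reads of the chosen cells. If $\beta=0$ there are none. Otherwise their expected number is $O(kL)$, so by Lemma 7 the success probability changes by $o(1)$.

If $k'$ zones are active, the exchanges produce $2^{k'}$ equally likely genomes with the same law for the remaining reads. Take two of them. They agree on the second half, and on some exchanged segment one is a nontrivial shift of the other. So every rotation of one coincides with a nontrivial shift of the other on some interval of length at least $G/(200k)$.

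By the bounded-differences inequality and a union bound, whp an i.i.d. string differs from each of its nontrivial shifts in a constant fraction of every such interval. Each fixed pattern of exchanges preserves the law of $s$. Hence whp these genomes are pairwise at distance $\Omega(G/k)$, even after rotation.

An output can be within $o(G)$ of at most one of them. The success probability is therefore at most $\mathbb E\,2^{-k'}+o(1)\le(7/8)^k+o(1)$. Since $k$ is arbitrary, part (a) follows.

### 4.3 Exact recovery

Let $R>C_{\rm ex}(\lambda)$. By part (a), we may assume $R\le C(\lambda)$. Then there is a combination $P=\beta P_1+\gamma P_2$ with
$$2\beta D(P_1)+\gamma(D(P_2)+\kappa\lambda)<R,$$
and with $J(P)<R$ or $\beta=0$.

Let $a\ne a'$ attain $\kappa$. For weights $\xi(y)\in[0,1]$ on the common support of their two rows, put
$$\mathcal D_a(\xi)=1+\sum_y\xi(y)\Big(\ln\frac{\xi(y)}{\pi(y|a)}-1\Big).$$
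The minimum of $u\mathcal D_a+(1-u)\mathcal D_{a'}$ over $\xi$ is $1-\sum_y\pi(y|a)^u\pi(y|a')^{1-u}$. By the minimax theorem, some $\xi$ has $\mathcal D_a(\xi)\le\kappa$ and $\mathcal D_{a'}(\xi)\le\kappa$. Extend $\xi$ by zero.

Use the cells of Section 4.2 with $\ell=1$, and change the definition of a bad cell as follows.

- The core letter is $a$ or $a'$, and no read starts at 0.
- Reads may start in $[-b-g,-b)$, but together they must show each symbol $y$ at position 0 exactly $\lfloor\lambda g\xi(y)\rfloor$ times.

In every cell, include the symbols that these reads show at position 0 in the marks. For either core letter, the second condition has probability at least $e^{-\kappa\lambda g-o(L)}$, by Stirling's formula. So whp every zone contains a bad cell with core $a$ and a bad cell with core $a'$.

In each zone, choose one cell of each kind uniformly and exchange their core letters. The symbol counts in the two cells agree, so this is a measure-preserving involution. It affects the conditional law only of reads starting in $[-b,0)$ in the chosen cells, and Lemma 7 lets us delete those. The $2^k$ resulting genomes are distinct and share their second half, so whp no two are rotations of each other. The success probability is at most $2^{-k}+o(1)$. This completes the proof of Theorem 1. ∎

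## 5. Proof of Theorem 3

Put $m=N/G$. Averages $\langle\cdot\rangle$ and norms refer to the uniform measure on $\mathcal A^L$. We write $X\ll Y$ for $X\le e^{-\Omega(L)}Y$.

Let $\phi(z)=\prod_iq\nu(z_i)$ be the noise density. For a character $\chi$ of $\mathcal A^L$, put $\phi_\chi=\langle\phi\chi\rangle$ and $\mu_\chi=|\phi_\chi|^2$. Then
$$\langle\phi^{1+u}\rangle=e^{L\Lambda(u)},\qquad\sum_\chi\mu_\chi^u=e^{L\Xi(u)}.$$
Since $\Lambda'(0)=I<R<\ln q=\Xi(0)$, we have $0<E(R)<\infty$.

Given $s$, the reads are i.i.d. with density $p_s(y)=G^{-1}\sum_t\phi(y-s[t])$. For $t\ne t'$, the difference $s[t]-s[t']$ is uniform on $\mathcal A^L$, even when the windows overlap.

### 5.1 Lower bound

We may assume $m\ge1$. We bound the mutual information $\mathcal M$ between $s$ and the reads in two ways. Fix $u\in(0,1]$.

**First bound.** A single read $y$ is uniformly distributed, so $\mathcal M\le N\,\mathbb E\ln p_s(y)$. By symmetry, let $y$ start at 0. Put $Z_t=\mathbb E[\phi(y-s[t])\mid y,s[0]]$.

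If window $t$ is disjoint from window 0, then $Z_t=1$. For the fewer than $2L$ other windows, let $\mathbb E_0$ denote expectation with $y$ uniform and independent of $s$. Hölder's and Jensen's inequalities give
$$\mathbb E Z_t^u=\mathbb E_0\big[\phi(y-s[0])Z_t^u\big]\le\langle\phi^{1+u}\rangle.$$
Using Jensen's inequality again, and $\ln(1+z)\le z^u/u$, we get
$$\mathcal M\le N\,\mathbb E\ln\Big(1+\frac1G\sum_{|t|<L}Z_t\Big)\le\frac{2LN}{u}\,G^{-u}e^{L\Lambda(u)}.$$
This is $o(G)$ if $\alpha<uR-\Lambda(u)$.

**Second bound.** Let $\mathcal G$ be the event that $p_s(y)\ge1/(4L)$ for all $y$. Fix $I<R'<R$. The function $\phi\,1\{\phi\le e^{R'L}\}$ has mean $1-o(1)$. A Chernoff bound over $\lfloor G/L\rfloor$ disjoint windows and a union bound over $y$ give $\Pr[\mathcal G^c]\le\exp(-e^{\Omega(L)})$.

Let $U$ consist of the indicator of $\mathcal G$ and the sums $\sum_t\chi(s[t])$ for all $\chi$ with $m\mu_\chi\ge1$. Each sum takes at most $(G+1)^q$ values, so
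$$H(U)\le O(L)\cdot\#\{\chi:m\mu_\chi\ge1\}.$$
Put $\bar p=\mathbb E[p_s\mid U]$. Differences of windows are uniform, so $\mathbb E|\sum_t\chi(s[t])|^2=G$ for nontrivial $\chi$. By Parseval's identity,
$$\mathbb E\|p_s-\bar p\|_2^2\le\frac1G\sum_{\chi:\,m\mu_\chi<1}\mu_\chi.$$
On $\mathcal G$ we have $\bar p\ge1/(4L)$, so the $\chi^2$ bound gives $D(p_s\|\bar p)\le4L\|p_s-\bar p\|_2^2$. On $\mathcal G^c$, a read carries at most $L\ln q$ nats. Hence
$$\mathcal M\le H(U)+N\,\mathbb E D(p_s\|\bar p)\le O(L)\sum_\chi\min\{1,m\mu_\chi\}\le O(L)\,m^ue^{L\Xi(u)}.$$
This is $o(G)$ if $\alpha<(R-\Xi(u))/u$.

So $\alpha<E(R)$ implies $\mathcal M=o(G)$. For an output independent of $s$, some rotation agrees with $s$ in $(1/q+\varepsilon)G$ or more places with probability at most $Ge^{-2\varepsilon^2G}$. By data processing, the probability of this event for any algorithm is at most $(\mathcal M+\ln2)/(2\varepsilon^2G-\ln G)$, which tends to 0. This proves (b).

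### 5.2 A test function

Let $(Tf)(x)=\langle\phi(\cdot)f(x+\cdot)\rangle$ be the mean of $f$ on a read of $x$. Note that $T\chi=\phi_\chi\chi$ and $\langle Tf\rangle=\langle f\rangle$. A *peak* is a real function $k(x)=\prod_ik_1(x_i)$, where $k_1$ does not depend on $L$, $k_1(0)=1$, and $|k_1(z)|<1$ for $z\ne0$.

**Lemma 8.** If $\alpha>E(R)$, there are a real function $f$ on $\mathcal A^L$ and a peak $k$ such that

1. $\|Tf-k\|_\infty\ll1$;
2. $G\|Tf\|_2^2\ll1$;
3. $\|f\|_\infty\ll m$, $\ \|T(f^2)\|_\infty\ll m$, and $G\|f\|_2^2\ll m$.

*Proof.* Put $h(u)=\Xi(u)-u\Xi'(u)$. In each of three cases, $\delta>0$ is a sufficiently small constant.

*Case 1: $R<\Lambda'(1)$.* Some $u_0\in(0,1)$ has $\Lambda'(u_0)=R$. For $u$ slightly larger than $u_0$, we have $\Lambda'(u)>R$ and $u\Lambda'(u)-\Lambda(u)<\alpha$. Set
$$S=\{z:|L^{-1}\ln\phi(z)-\Lambda'(u)|\le\delta\},\qquad f=e^{-L\Lambda(u)}\phi^u1_S,\qquad k=e^{-L\Lambda(u)}T(\phi^u).$$
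No nonzero translation preserves $\nu$, so $k$ is a peak by the equality case of Hölder's inequality. The product density $e^{-L\Lambda(u)}\phi^{1+u}$ gives $S^c$ exponentially small mass, so Hölder's inequality gives property 1.

We also have $\|f\|_\infty\ll m$, $\ 0\le Tf\le1$, and $\langle f\rangle\le1/\min_S\phi\ll1/G$. Properties 2 and 3 now follow from
$$\|Tf\|_2^2\le\langle f\rangle,\qquad T(f^2)\le\|f\|_\infty,\qquad\|f\|_2^2\le\|f\|_\infty\langle f\rangle.$$

*Case 2: $R\ge h(1)$.* Since $h(0)=\ln q>R$, some $u_0\in(0,1]$ has $h(u_0)=R$. There, $-\Xi'(u_0)=(R-\Xi(u_0))/u_0<\alpha$. For $u$ slightly smaller than $u_0$, we have $h(u)>R$ and $-\Xi'(u)<\alpha$.

The weights $w_\chi=\mu_\chi^ue^{-L\Xi(u)}$ form a product probability measure. It has full support and is invariant under conjugation. Set
$$S=\{\chi:|L^{-1}\ln\mu_\chi-\Xi'(u)|\le\delta\},\qquad f=\sum_{\chi\in S}\frac{w_\chi}{\phi_\chi}\chi,\qquad k=\sum_\chi w_\chi\chi.$$
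Then $k$ is a peak, and $\|Tf-k\|_\infty\le w(S^c)\ll1$. On $S$ we have $w_\chi\ll1/G$ and $1/\mu_\chi\ll m$. Parseval's identity gives $G\|Tf\|_2^2\ll1$ and $G\|f\|_2^2\ll m$. Finally, $\|f\|_\infty^2\le\max_S1/\mu_\chi\ll m$, which gives the rest of property 3.

*Case 3: $\Lambda'(1)\le R<h(1)$.* Put $K=\langle\phi^2\rangle=\sum_\chi\mu_\chi$ and $G'=Ge^{\delta L}$. Since $\alpha>R-\Lambda(1)$, we have $G'/K\ll m$. We remove from $\phi$ both its largest values and its largest Fourier coefficients. With $S=\{\chi:\mu_\chi>K/G'\}$, set
$$\phi^{(1)}=\phi\,1\{\phi>G'\},\qquad\phi^{(2)}=\sum_{\chi\in S}\overline{\phi_\chi}\,\chi,\qquad f=\frac{\phi-\phi^{(1)}-\phi^{(2)}}K,\qquad k=\frac{T\phi}K.$$
As in Case 2, $k$ is a peak.

Under the density $\phi^2/K$, the variable $L^{-1}\ln\phi$ concentrates exponentially at $\Lambda'(1)<R+\delta$. Under the law $\mu_\chi/K$, the variable $L^{-1}\ln(\mu_\chi/K)$ concentrates exponentially at $-h(1)<-R-\delta$. Thus $\|\phi^{(1)}\|_2^2\ll K$ and $\|\phi^{(2)}\|_2^2\ll K$. The Cauchy–Schwarz inequality gives property 1.

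For property 2, first note that $\|T(\phi-\phi^{(2)})\|_2^2=\sum_{\chi\notin S}\mu_\chi^2\le K^2/G'$. Also $0\le T\phi^{(1)}\le K$ and $\langle\phi^{(1)}\rangle\le K/G'$, so $\|T\phi^{(1)}\|_2^2\le K^2/G'$. Hence $\|Tf\|_2^2\le4/G'$.

For property 3, write $f=f_1-f_2$ with $f_1=(\phi-\phi^{(1)})/K$ and $f_2=\phi^{(2)}/K$. We have $0\le f_1\le G'/K$ and $Tf_1\le1$, so $T(f_1^2)\le G'/K$. Since $|S|\le G'$, Cauchy–Schwarz gives $\|f_2\|_\infty^2\le G'/K$. Finally, $\|f\|_2^2\le4/K$. These bounds give property 3. ∎

### 5.3 The algorithm

By discarding reads, we may assume that each start has an independent Poisson number of reads with mean $m=e^{(\alpha+o(1))L}$. Differences of windows are uniform and $2R<\ln q$. So for a small $\eta>0$, whp all windows are at pairwise distance greater than $\eta L$.

Put $g(x)=Tf(x)\,1\{d(x,0)>\eta L/2\}$. For every $x\in\mathcal A^L$, compute the score
$$\sigma(x)=\frac1m\sum_if(y_i-x)-G\langle g\rangle .$$

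We use one concentration fact. If $\|F\|_\infty\ll1$ and $G\|F\|_2^2\ll1$, then
$$\Big|\sum_tF(s[t]-x)-G\langle F\rangle\Big|\ll1\tag{8}$$
except with probability $\exp(-e^{\Omega(L)})$. To prove it, split the starts into at most $2L$ classes of disjoint windows and apply Bernstein's inequality in each class. By Lemma 8, (8) applies to $F=g$ and to $F=T(f^2)/m$. For the latter, also $G\langle F\rangle\ll1$.

Given $s$, the first term of $\sigma(x)$ is a Poisson sum with mean $\sum_tTf(s[t]-x)$. Its jumps are at most $\|f\|_\infty/m\ll1$. Its variance is $m^{-1}\sum_tT(f^2)(s[t]-x)$, which is $\ll1$ by (8). Apply Bernstein's inequality to this sum, apply (8) to $g$, and take a union bound over the $q^L$ words $x$. Whp, for all $x$ simultaneously,
$$\sigma(x)=\sum_{t:\ d(s[t],x)\le\eta L/2}Tf(s[t]-x)+o(1).$$

By separation, the sum has at most one term. Let $r=\max_{z\ne0}|k_1(z)|<1$. By property 1 of Lemma 8, $\sigma(x)=1+o(1)$ if $x$ is a window of $s$, and $\sigma(x)\le r+o(1)$ otherwise. Thresholding at $(1+r)/2$ recovers the set of windows exactly.

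Separation also implies that no word of length $L-1$ occurs twice in $s$. So each window has a unique successor, and the windows determine $s$ up to rotation. Both $q^L$ and $N$ are polynomial in $G$, and hence so is the running time. This proves (a). ∎

## References

1. A. S. Motahari, G. Bresler and D. N. C. Tse, Information theory of DNA shotgun sequencing, *IEEE Trans. Inf. Theory* 59 (2013), 6273–6289.
2. A. Motahari, K. Ramchandran, D. Tse and N. Ma, Optimal DNA shotgun sequencing: noisy reads are as good as noiseless reads, *ISIT* 2013; arXiv:1304.2798.
3. K.-K. Lam, A. Khalak and D. Tse, Near-optimal assembly for shotgun sequencing with noisy reads, *BMC Bioinformatics* 15 (Suppl. 9) (2014), S4.
4. I. Shomorony, T. Courtade and D. Tse, Do read errors matter for genome assembly?, arXiv:1501.06194.
5. S. Ganguly, E. Mossel and M. Z. Rácz, Sequence assembly from corrupted shotgun reads, *ISIT* 2016; arXiv:1601.07086.
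6. N. Luria and N. Weinberger, Optimal overlap detection of shotgun reads, arXiv:2502.13813.
7. E. Romanov, T. Bendory and O. Ordentlich, On the role of channel capacity in learning Gaussian mixture models, *COLT* 2022; arXiv:2202.07707.
8. E. Ukkonen, Approximate string-matching with q-grams and maximal matches, *Theoret. Comput. Sci.* 92 (1992), 191–211.
9. G. Bresler, M. Bresler and D. Tse, Optimal assembly for high throughput shotgun sequencing, arXiv:1301.0068.
10. E. Abbe and C. Sandon, Community detection in general stochastic block models: fundamental limits and efficient algorithms for recovery, *FOCS* 2015.
11. M. Hayashi, Exponential decreasing rate of leaked information in universal random privacy amplification, *IEEE Trans. Inf. Theory* 57 (2011), 3989–4001.
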